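\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\hb}{\widehat\Box}

\begin{document}
\begin{center}
{\Large\bf Crossing the Phantom Divide with Lorentz Violating Fields\\
that Propagate Exactly on the Light Cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider one canonical scalar field coupled to a unit timelike vector field. For a family of couplings with one free function, we show that the full nonlinear field equations reduce to wave equations of the spacetime metric. These theories are locally well posed, and have no ghost, gradient instability or superluminal mode on any background. Nevertheless they cross the phantom divide. They realize a flat expansion history with non-negative dark energy density if and only if its Hubble rate is bounded to the future. For each history we find the infimum of the Lorentz violation it requires, and of the enhancement of gravity that causality then forces. With one further coupling, every smooth flat history is realized, including bounces. A crossing of the kind favoured by DESI needs less than a $2\%$ change in the effective Newton constant.
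\end{abstract}

\section{Motivation}

Lorentz invariance violation (LIV) in gravity can be described by a unit timelike vector field, the aether. Kanno and Soda let its couplings depend on a scalar field \cite{KS}. Sadatian and Nozari \cite{SN} proposed, on the basis of power law examples, that this allows a single scalar field to cross the phantom divide $\omega=-1$. They did not examine perturbations. The question has gained weight since the DESI data began to favour a crossing at low redshift \cite{DESI}.

The difficulty is to cross while keeping the theory stable and causal. A single k-essence field cannot cross stably \cite{Vikman}. For scalar Lagrangians with one derivative per field, a stable violation of the null energy condition (NEC) requires superluminal modes \cite{DGNR}. Galileons can violate the NEC stably, and even subluminally near a chosen solution, but superluminality returns on other backgrounds or when matter is added \cite{Gal}. Recent Galileon and scalar-vector-tensor models reproduce a DESI-like crossing, with stability established on the cosmological background \cite{Tsu}. The VCDM theory realizes arbitrary histories by means of a non-dynamical field that responds instantaneously \cite{VCDM}. A non-minimal coupling keeps the light cone, but brings a fifth force and a varying Planck mass \cite{BEPS}. Phantom behaviour also occurs in other Lorentz violating models \cite{Rub,BS}.

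Here we show that LIV permits a crossing in a theory that is well posed and exactly luminal on \emph{every} background, with constant Planck mass and minimally coupled matter. We know of no earlier result of this kind. The closest work on the Cauchy problem is \cite{SBP}, which treats vacuum aether theory with constant couplings in a tetrad formulation. Theorem 1 uses a different method and allows field dependent couplings and matter. Theorem 2 replaces the examples of \cite{SN} by a necessary and sufficient condition on the history. Theorem 3 controls perturbations of all wavelengths and leads to a sharp bound on the strength of gravity. Theorem 4 removes all restrictions on the history.

\section{A Lorentz Violating Cosmology with One Light Cone}

We set $8\pi G=1$, use the signature $(-+++)$, and write $\theta=\nabla_\mu u^\mu$ and $A_\mu=u^\nu\nabla_\nu u_\mu$. The action is
\begin{align}
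S=\int d^4x\sqrt{-g}\,\Big[&\tfrac12R-\tfrac12\big(c_1\nabla_\mu u_\nu\nabla^\mu u^\nu+c_2\theta^2+c_3\nabla_\mu u_\nu\nabla^\nu u^\mu-c_4A_\mu A^\mu\big)\nonumber\\
&-f\theta+\tfrac12\lambda N-\tfrac12(\nabla\phi)^2-V\Big]+S_m ,\qquad N=u^\mu u_\mu+1 .
\end{align}
Here $c_i$, $f$ and $V$ are smooth functions of $\phi$ on an interval, and matter couples only to $g_{\mu\nu}$. For $f=0$ this is the theory of \cite{KS,SN}. Its parameter $\bar\beta$ is $1+\frac12(c_{13}+3c_2)$, where $c_{13}=c_1+c_3$, and similarly for other sums. The coupling $f\theta$ is due to Donnelly and Jacobson \cite{DJ}. We need it only in Section 3.4.

Short waves on any background are governed by the two-derivative terms, with the $c_i$ frozen at their local values. The scalar then moves at the speed of light. The modes of spin 2, 1 and 0 have squared speeds \cite{JM}
\begin{equation}\label{speeds}
s_2^2=\frac1{1-c_{13}},\qquad
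s_1^2=\frac{2c_1-c_1^2+c_3^2}{2c_{14}(1-c_{13})},\qquad
s_0^2=\frac{c_{123}(2-c_{14})}{2\bar\beta\,c_{14}(1-c_{13})}.
\end{equation}
For $c_{13}=0$, their energies are positive when $c_1>0$ and $0<c_{14}<2$ \cite{Eling,DJ}. We call a model \emph{healthy} if $s_2=1$, the squared speeds and the energies are positive, and $\bar\beta>0$. Equivalently,
\begin{equation}
c_{13}=0,\qquad c_1>0,\qquad 0<c_{14}<2,\qquad c_2>0 .
\end{equation}
We call a healthy model \emph{luminal} if also $s_0=s_1=1$. By (\ref{speeds}) this means
\begin{equation}\label{lum}
c_2=c(\phi)>0,\qquad c_1=-c_3=\frac{c}{1+2c},\qquad c_4=0 .
\end{equation}
For constant $c$ these relations are familiar from the linearized theory \cite{JM}. We show that they also diagonalize the nonlinear equations.

Take $c_3=-c_1$ and $c_4=0$, and put
\[
F_{\mu\nu}=\partial_\mu u_\nu-\partial_\nu u_\mu,\qquad W(\phi,\theta)=\tfrac12c_2\theta^2+f\theta+V,\qquad P=W_\theta=c_2\theta+f .
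\]
A subscript $\phi$ denotes a derivative at fixed $\theta$. The terms of the Lagrangian that contain $c_i$, $f$ or $V$ become $-\frac14c_1F^2-W$. Varying $u_\mu$, $\phi$ and $g^{\mu\nu}$ gives
\begin{align}
\mathcal A_\nu&\equiv\nabla^\mu(c_1F_{\mu\nu})+\nabla_\nu P+\lambda u_\nu=0,\label{ae}\\
\Box\phi&=W_\phi+\tfrac14c_{1,\phi}F^2,\label{kg}\\
\bar{\mathcal E}_{\mu\nu}&\equiv R_{\mu\nu}+2u_{(\mu}\nabla_{\nu)}P+\lambda\big(u_\mu u_\nu+\tfrac12g_{\mu\nu}\big)-(W-P\theta)g_{\mu\nu}\nonumber\\
&\quad-c_1\big(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14g_{\mu\nu}F^2\big)-\nabla_\mu\phi\nabla_\nu\phi-\bar T^m_{\mu\nu}=0 .\label{ein}
\end{align}
Here $\mathcal E_{\mu\nu}=G_{\mu\nu}-T_{\mu\nu}$ and a bar denotes trace reversal. The condition $N=0$ was not used in deriving these expressions. When $N=0$ and the scalar and matter equations hold, diffeomorphism invariance gives the identity
\begin{equation}\label{noether}
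\nabla^\mu\mathcal E_{\mu\nu}+F_{\nu\mu}\mathcal A^\mu-u_\nu\nabla_\mu\mathcal A^\mu=0 .
\end{equation}

Let $\Sigma$ be a spacelike surface with unit normal $n$. Initial data consist of its two fundamental forms, the values of $u_\mu$, $\phi$ and their normal derivatives, and the matter data. The constraints are (compare \cite{Jac})
\begin{equation}\label{con}
N=0,\qquad n\cdot\nabla N=0,\qquad C_\nu\equiv n^\mu(\mathcal E_{\mu\nu}-\mathcal A_\mu u_\nu)=0 .
\end{equation}
The quantity $C_\nu$ depends only on the data. Indeed $\lambda$ cancels in it, and its second derivative terms are $n^\mu G_{\mu\nu}$, $(n\cdot u)\nabla_\nu P-n_\nu\,u\cdot\nabla P$ and $-u_\nu n^\mu\nabla^\alpha(c_1F_{\alpha\mu})$. Each of these differentiates the data only along $\Sigma$.

\begin{theorem}
Consider a luminal model with any $c>0$, $f$ and $V$. Let the matter, if present, consist of canonical scalar fields and of barotropic fluids with $\rho+p>0$ and $0<dp/d\rho\le1$. In the gauge
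\begin{equation}\label{gauge}
Z^\mu\equiv g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}+2Pu^\mu=0 ,
\end{equation}
the equations for $\Psi=(g_{\mu\nu},u_\mu,\phi)$ take the form
\begin{equation}\label{wave}
g^{\alpha\beta}\partial_\alpha\partial_\beta\Psi=Q(\Psi,\partial\Psi,\text{matter}),
\end{equation}
with $Q$ smooth. Smooth data that satisfy (\ref{con}), with any tilt between $u$ and $n$, have a local development. It is unique up to diffeomorphisms and depends continuously on the data. Its domain of dependence is determined by the light cones of $g_{\mu\nu}$.
\end{theorem}

\begin{proof}
We use the following standard result \cite{PDE}. A system (\ref{wave}) coupled to such matter can be written in symmetric hyperbolic form. For $(\Psi,\partial_t\Psi)\in H^s\times H^{s-1}$ and fluid data in $H^{s-1}$, $s\ge4$, it has a unique local solution. The solution depends continuously on the data, is smooth if they are, and propagates within the light cones. We take $\Sigma=\mathbb T^3$; other topologies follow by the usual patching.

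Write $\hb=g^{\alpha\beta}\partial_\alpha\partial_\beta$ and $\Gamma^\mu=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$, and treat $Z^\mu$ as a vector in the fixed chart. The sign $\simeq$ means equality up to smooth functions of $\Psi$, $\partial\Psi$ and the matter variables that do not involve $\lambda$.

\emph{Step 1: the reduced equations.} Put $Y=Z\cdot u-2PN$, and replace (\ref{ein}) and (\ref{ae}) by
\begin{equation}\label{red}
\bar{\mathcal E}_{\mu\nu}=\nabla_{(\mu}Z_{\nu)},\qquad \mathcal A_\nu=-c_1\nabla_\nu Y .
\end{equation}
Since $R_{\mu\nu}\simeq-\frac12\hb g_{\mu\nu}+\partial_{(\mu}\Gamma_{\nu)}$, the derivatives of both $\Gamma$ and $P$ cancel in the first equation. This leaves
\begin{equation}\label{wg}
\hb g_{\mu\nu}\simeq\lambda(2u_\mu u_\nu+g_{\mu\nu}).
\end{equation}
For the second equation we use the identity $g^{\alpha\beta}\partial_\alpha u_\beta=\theta+\Gamma\cdot u=\theta+2P+Y$. It gives
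\begin{align*}
\mathcal A_\nu+c_1\partial_\nu Y&\simeq c_1\hb u_\nu-c_1\partial_\nu(\theta+2P)+\partial_\nu P+\lambda u_\nu\\
&\simeq c_1\hb u_\nu+\big[c_2-c_1(1+2c_2)\big]\partial_\nu\theta+\lambda u_\nu .
\end{align*}
The bracket vanishes by (\ref{lum}), so
\begin{equation}\label{wu}
\hb u_\nu\simeq-\lambda u_\nu/c_1 .
\end{equation}

\emph{Step 2: the multiplier.} Equations (\ref{wg}) and (\ref{wu}) imply
\[
\hb N\simeq2u^\nu\hb u_\nu-u^\mu u^\nu\hb g_{\mu\nu}\simeq-\lambda\,u^2\big(2/c_1+2u^2+1\big).
\]
At $u^2=-1$ the coefficient of $\lambda$ is $2/c_1-1>0$. Near $N=0$ we may therefore define $\lambda$ by requiring $\hb N=0$. It is then a smooth function of $\Psi$, $\partial\Psi$ and the matter variables. With this $\lambda$, equations (\ref{kg}), (\ref{wg}) and (\ref{wu}) have the form (\ref{wave}).

\emph{Step 3: propagation of the constraints.} The scalar $P$ on $\Sigma$ is fixed by the data. Take unit lapse and zero shift on $\Sigma$, and choose their time derivatives so that $Z=0$ there. Solve (\ref{wave}). Since $\hb N=0$ with zero data, $N$ vanishes identically. Hence
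\begin{equation}\label{EZ}
\mathcal E_{\mu\nu}=\nabla_{(\mu}Z_{\nu)}-\tfrac12g_{\mu\nu}\nabla\cdot Z,\qquad \mathcal A_\nu=-c_1\nabla_\nu(Z\cdot u).
\end{equation}
Let $M_\nu{}^\mu=\delta_\nu^\mu+2c_1u_\nu u^\mu$. Its eigenvalues are $1$ and $1-2c_1=1/(1+2c)$, so it is invertible. On $\Sigma$, (\ref{EZ}) gives $2C_\nu=M_\nu{}^\mu\,n\cdot\nabla Z_\mu$, so $n\cdot\nabla Z=0$ there. Substituting (\ref{EZ}) in (\ref{noether}) gives
\[
M_\nu{}^\mu\,\Box Z_\mu=\text{terms linear and homogeneous in }Z,\ \nabla Z .
\]
This is a linear wave system with zero data. Thus $Z=0$, and (\ref{red}) reduces to the original equations.

\emph{Step 4: uniqueness.} On any solution, (\ref{gauge}) is the linear wave equation $\Box x^\mu=2P\,u\cdot\nabla x^\mu$ for the coordinate functions, so it can be imposed locally. In these coordinates the solution obeys (\ref{red}) and $\hb N=0$, and therefore (\ref{wave}). Uniqueness and the domain of dependence follow from those of (\ref{wave}).
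\end{proof}

Now take $ds^2=-dt^2+a^2d\mathbf x^2$, $u=\partial_t$, $\phi=\phi(t)$ and $H=\dot a/a$, with conserved matter of density $\rho_m$ and pressure $p_m$. As usual, dark energy is defined from the expansion:
\begin{equation}
\rho_{de}=3H^2-\rho_m,\qquad D\equiv(1+\omega_{de})\rho_{de}=-2\dot H-\rho_m-p_m .
\end{equation}
For $\rho_{de}>0$, a crossing is a change of sign of $D$. On this background $F_{\mu\nu}=A_\mu=0$. So in every model with $c_{13}=0$ we have $\lambda=\dot P$ and
\begin{equation}\label{bg}
\rho_{de}=\tfrac12\dot\phi^2+V-\tfrac92c_2H^2,\qquad D=\dot\phi^2+\dot P,\qquad P=3c_2H+f .
\end{equation}
Differentiating the first equation and using the second gives $\dot\phi\,(\ddot\phi+3H\dot\phi+W_\phi)=0$. Hence (\ref{bg}) implies all the field equations when $\dot\phi\ne0$.

\section{LIV and Causal Crossing of the Phantom Divide}

We first identify which equation of state can cross. We then classify the possible histories and study their perturbations.

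\subsection{Case 1: the equation of state of the scalar field}

Reference \cite{SN} studies the ratio $\omega_\phi$ of $\frac12\dot\phi^2-V$ to $\frac12\dot\phi^2+V$, without matter. For arbitrary $c_i$, the Friedmann equation gives
\[
1+\omega_\phi=\frac{\dot\phi^2}{3\bar\beta H^2}.
\]
On a regular expanding solution this can change sign only if $\bar\beta$ vanishes at some time. By (\ref{speeds}), the spin-0 mode has no finite speed at that time. Thus $\omega_\phi$ never crosses $-1$ in a regular way.

In the two dynamical examples plotted in \cite{SN}, $\bar\beta\propto\phi^3$ and $1+\omega_\phi\propto\phi$. In the first, $1/\phi$ is linear in $t$, so the sign changes at $|\phi|=\infty$. In the second, $\phi$ is linear in $t$ but $H\propto\phi^{-2}$, so the sign changes at a curvature singularity. The quantity that can cross regularly is $\omega_{de}$, which includes the aether and is the one inferred from distance measurements.

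\subsection{Case 2: a prescribed expansion history}

By a \emph{history} we mean a smooth $H>0$ on $I=[t_0,t_+)$, $t_+\le\infty$, together with smooth conserved $\rho_m$ and $p_m$. Define
\begin{equation}
B(t)=\sup_{t\le T<t_+}\int_t^T(-D)\,dt'\ \in[0,\infty].
\end{equation}
This is the largest net violation of the NEC that the dark energy accumulates after time $t$.

\begin{theorem}
Let $f=0$.
\begin{enumerate}
\item[(a)] Every healthy model that realizes a history obeys $3c_2H\ge B$ on $I$. In particular $B$ is finite.
\item[(b)] Suppose $B(t_0)<\infty$. For every continuous $\epsilon(t)>0$, some luminal model realizes the history with $B<3cH<B+\epsilon$ on $I$.
\item[(c)] Suppose $\rho_m$, $\rho_m+p_m$ and $\rho_{de}$ are non-negative. Then $B(t_0)<\infty$ if and only if $H$ is bounded on $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $P=3c_2H>0$, and $\dot P\le D$ by (\ref{bg}). Thus $0<P(T)\le P(t)+\int_t^TD\,dt'$ for all $T\ge t$. Take the supremum over $T$.

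(b) Put $J(t)=\int_{t_0}^tD\,dt'$ and $b(t)=-\inf_{T\ge t}J(T)$, so that $B=J+b$. The function $b$ is finite, continuous and non-increasing. Extend it as a constant to $t<t_0$.

Let $\chi\ge0$ be smooth, with support in $(0,1)$ and integral one. Choose a smooth non-increasing $\ell(t)>0$ so small that $b(t-\ell(t))-b(t)<\epsilon(t)/2$. Choose a smooth $e(t)$ with $0<e<\epsilon/2$ and $\dot e<0$. Set
\[
q(t)=e(t)+\int_0^1b\big(t-s\,\ell(t)\big)\chi(s)\,ds .
\]
The integral is smooth in $t$, as the change of variable $t'=t-s\ell(t)$ shows. It is non-increasing because $t-s\ell(t)$ increases with $t$. Hence $\dot q<0$ and $b<q<b+\epsilon$. Now define
\begin{equation}
P=J+q,\qquad\dot\phi=\sqrt{-\dot q},\qquad c=\frac P{3H},\qquad V=\rho_{de}+\tfrac92cH^2-\tfrac12\dot\phi^2 .
\end{equation}
Then $0\le B<P<B+\epsilon$, and (\ref{bg}) holds. Since $\dot\phi>0$, the quantities $c$ and $V$ are smooth functions of $\phi$ on $\phi(I)$. The other couplings follow from (\ref{lum}).

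(c) We have
\[
\int_t^T(-D)\,dt'=2H(T)-2H(t)+\int_t^T(\rho_m+p_m)\,dt' .
\]
Also $\rho_m+p_m=-\dot\rho_m/3H$ and $H\ge\sqrt{\rho_m/3}$. So the last integral lies between $0$ and $2\sqrt{\rho_m(t)/3}$, and the claim follows.
\end{proof}

Thus any history that a healthy model can produce is also produced by a luminal one. The infimum of $c_2$ is exactly $B/3H$, and it is approached at all times simultaneously. Under the assumptions of (c), the only excluded histories are those with unbounded $H$, such as the big and little rips. The proof also gives $H(T)\le\bar\beta(t)H(t)$ for all $T\ge t$. The super-inflating solutions of \cite{KS} escape this bound by running to $\bar\beta=0$, outside the healthy range.

As an explicit example without matter, take constants $h,t_0>0$ and
\[
H=h\big(1+\tfrac12\sin ht\big),\qquad\phi=\ln(t/t_0),\qquad c=\frac{4h-2H+1/t}{3H},
\]
with $V$ given by (\ref{bg}). This luminal model crosses $\omega_{de}=-1$ infinitely often. Its total stress tensor violates the NEC whenever $\cos ht>0$.

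\subsection{Case 3: perturbed histories}

Consider any healthy model, with any $f$, and let the matter be dust. For scalar perturbations the aether has no twist at first order. So $c_1$ and $c_4$ enter the quadratic action only through $\frac12c_{14}A_\mu A^\mu$, and we may linearize (\ref{ae})--(\ref{ein}) with $c_1$ replaced by $c_{14}$. There is no anisotropic stress, so the two metric potentials are equal. We write
\[
ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2,\qquad u_i=\partial_iv,\qquad u^{\rm dust}_i=\partial_i(v+w).
\]
For a real Fourier mode put $K=k/a$. Then $\delta\theta=-K^2v-3(\dot\Phi+H\Phi)$. On the slices orthogonal to $u$, the perturbations of the lapse, $\phi$, $\theta$, $P$ and $\ln\rho_m$ are
\begin{gather*}
E=\Phi+\dot v,\qquad\psi=\delta\phi+\dot\phi v,\qquad\Theta=\delta\theta+3\dot Hv,\\
X=\delta P+\dot Pv=c_2\Theta+P_\phi\psi,\qquad\delta=\delta\rho_m/\rho_m-3Hv .
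\end{gather*}

The component of (\ref{ae}) along $u$ gives $\lambda=u\cdot\nabla P+c_{14}K^2E$. The aether and potential terms then contribute $W-P\theta-c_{14}K^2E$ to the energy density and $-\partial_i\delta P$ to $T^0{}_i$. The spatial part of (\ref{ae}), the momentum constraint, and the energy constraint combined with it read
\begin{align}
\partial_t(a\,c_{14}E)&=aX,\label{l1}\\
2(\dot\Phi+H\Phi)&=X+\dot\phi\psi-\rho_mw+2\dot Hv,\label{l2}\\
-K^2(2\Phi-c_{14}E)&=\Delta\equiv\rho_m(\delta-3Hw)+\dot\phi\dot\psi-\ddot\phi\psi-\dot\phi^2E .\label{l3}
\end{align}
Define
\[
\kappa=\frac2{2-c_{14}},\qquad\sigma=-K^2v,\qquad U=\kappa\sigma-K^2w .
\]
Inserting (\ref{l2}) in the definition of $\Theta$ gives
\begin{equation}\label{Th}
\bar\beta\,\Theta=\sigma-\tfrac32\big[(\dot\phi+P_\phi)\psi-\rho_mw\big].
\end{equation}
The dust equations are $\dot w=-E$ and $\dot\delta=-3HE-\Theta+K^2w$. Combining them with $\dot v=E-\Phi$, (\ref{l1}), (\ref{l3}) and the linearized (\ref{kg}), we obtain, without approximation,
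\begin{align}
\dot E&=-\Big(H+\frac{\dot c_{14}}{c_{14}}\Big)E+\frac{c_2\Theta+P_\phi\psi}{c_{14}},\label{s1}\\
\dot\sigma&=-2H\sigma-K^2E/\kappa-\tfrac12\Delta,\label{s2}\\
\ddot\psi&=-3H\dot\psi-(K^2+W_{\phi\phi})\psi+\dot\phi\dot E+(2\ddot\phi+3H\dot\phi)E-(\dot\phi+P_\phi)\Theta,\label{s3}\\
\dot\delta&=-U+\kappa\sigma-\Theta-3HE,\qquad\dot U=-2HU-\tfrac12\kappa\Delta+\dot\kappa\sigma .\label{s4}
\end{align}
By (\ref{Th}), the coefficient of $\sigma$ in $\dot E$ is $c_2/(c_{14}\bar\beta)=\kappa s_0^2$. So (\ref{s1}) and (\ref{s2}) reproduce the speed $s_0$ in (\ref{speeds}).

Let $\nu(t)>0$ satisfy $|\dot\nu|\le\nu^2$ and be an upper bound for
\begin{equation}\label{rates}
|H|,\quad|\dot H|^{1/2},\quad\rho_m^{1/2},\quad|\dot\phi|,\quad|\ddot\phi|^{1/2},\quad|W_{\phi\phi}|^{1/2},\quad|\dot c_2|/c_2,\quad|P_\phi|/c_2 .
\end{equation}
We measure a perturbation by
\[
\mathcal H=(K^2+\nu^2)(E^2+\psi^2)+\kappa^2s_0^2\sigma^2+\dot\psi^2+U^2+\nu^2(\delta^2+\Phi^2)+\nu^4(v^2+w^2),
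\]
and its free wave content by
\[
\mathcal F=K^2(\tilde E^2+\psi^2)+\kappa^2s_0^2\sigma^2+\dot\psi^2,\qquad\tilde E=E+\frac{\kappa\rho_m\delta}{2K^2}.
\]

\begin{theorem}
(a) In a luminal model with $c\le1$ we have $\dot{\mathcal H}\le C\nu\mathcal H$. The constant $C$ is independent of $k$ and of the model.

(b) In any healthy model, fix a compact time interval and let $k\to\infty$. Suppose that initially $\delta,U=O(1)$ and $\mathcal F=O(k^{-2})$. Then $\delta$ differs by $O(1/k)$ from a solution of
\begin{equation}\label{growth}
\ddot\delta+2H\dot\delta=\tfrac12\kappa\rho_m\delta .
\end{equation}
Thus the effective Newton constant is $G_{\rm eff}=\kappa G$.
\end{theorem}

\begin{proof}
(a) Here $s_0=1$, $1<\kappa<4/3$ and $c_2/c_{14}=1+2c\le3$. By (\ref{rates}), $\Theta=O(\mathcal H^{1/2})$ and $\Delta=O(\nu\mathcal H^{1/2})$, with absolute constants. Also
\[
\dot E=\kappa\sigma+O\big(\nu|E|+\nu|\psi|+\nu^2|w|\big).
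\]
In $\dot{\mathcal H}$, the terms $\pm2\kappa K^2E\sigma$ from (\ref{s1}) and (\ref{s2}) cancel. So do the terms $\pm2K^2\psi\dot\psi$. The remaining terms that contain $K$ are of order $\nu K^2(E^2+\psi^2)$ or $\nu^2|E|\,K^2|w|$. Both are $O(\nu\mathcal H)$, the second because $K^2w=\kappa\sigma-U$.

The evolution equations for $\delta$, $U$, $\Phi$, $v$ and $w$ contain no $K$. They show that $\dot\delta$, $\dot U/\nu$, $\dot\Phi$, $\nu\dot v$ and $\nu\dot w$ are $O(\mathcal H^{1/2})$. The terms without $K$ in (\ref{s2}) and (\ref{s3}) are $O(\nu\mathcal H^{1/2})$. Finally, the weights in $\mathcal H$ have logarithmic derivatives $O(\nu)$. This proves (a).

(b) The same cancellations occur for any $s_0>0$, now with a model dependent constant. So $\mathcal H=O(1)$ on the interval, and hence $\delta,\dot\delta=O(1)$ and $w=O(k^{-2})$. Equations (\ref{s1})--(\ref{s3}) become
\begin{align*}
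\dot{\tilde E}&=\kappa s_0^2\sigma+O(|\tilde E|+|\psi|+k^{-2}),\\
\dot\sigma&=-K^2\tilde E/\kappa+O(\mathcal F^{1/2}+k^{-2}),\qquad
\ddot\psi=-K^2\psi+O(\mathcal F^{1/2}+k^{-2}).
\end{align*}
Therefore $\dot{\mathcal F}\le C'(\mathcal F+k^{-2})$, and $\mathcal F$ stays $O(k^{-2})$. Then (\ref{s4}) gives $\dot\delta=-U+O(1/k)$ and $\dot U+2HU=-\frac12\kappa\rho_m\delta+O(1/k)$. Gronwall's inequality completes the proof.
\end{proof}

The value $\kappa G$ is the Newton constant of aether theory without a scalar \cite{CL}. The scalar therefore adds no fifth force in this limit.

The other modes of a luminal model are simpler. Tensor modes obey the same equation as in general relativity. By (\ref{ae}), the transverse part of $u_i$ obeys
\[
\ddot u_\perp+(H+\dot c_1/c_1)\dot u_\perp+(K^2-\dot P/c_1)u_\perp=0 .
\]
For $c\le1$ we have $|\dot P|/c_1\le12\nu^2$. So $\dot u_\perp^2+(K^2+\nu^2)u_\perp^2$ also grows at a rate $O(\nu)$ at most.

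\begin{corollary}
Let $f=0$. Every healthy model with $s_0\le1$ that realizes a given history with dust satisfies
\begin{equation}\label{sharp}
\frac{G_{\rm eff}}G\ \ge\ 1+\frac{B}{6H+3B}.
\end{equation}
Luminal models come arbitrarily close to equality at all times simultaneously.
\end{corollary}

\begin{proof}
By (\ref{speeds}), $s_0\le1$ is equivalent to $c_{14}\ge c_2/(1+2c_2)$. This in turn is equivalent to
\begin{equation}\label{kap}
\kappa\ge1+\frac{c_2}{2+3c_2},
\end{equation}
with equality for luminal models. The right side increases with $c_2$. Now apply parts (a) and (b) of Theorem 2.
\end{proof}

In a causal model of this class, a phantom epoch must therefore be accompanied by stronger gravity, by an amount that can be computed from the expansion history. Models very close to equality in (\ref{sharp}) have small $\dot\phi$ during that epoch, so $|P_\phi|/c$ and $\nu$ can be large. For them Theorem 3 does not exclude fast growth at long wavelengths, of the type found in \cite{Rub}. The next construction removes this contribution to $\nu$.

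\subsection{A more general case}

We now allow $f\ne0$. Theorems 1 and 3 already cover this case.

\begin{theorem}
Let $a(t)>0$ be smooth on an interval, with $H$ of any sign and with smooth conserved matter.
\begin{enumerate}
\item[(a)] For every smooth $c(t)>0$, some luminal model realizes $a(t)$ with this value of $c$ along the solution.
\item[(b)] If $\dot H<0$ and $c>\max\{0,D/3\dot H\}$, the model can be chosen so that $P_\phi=0$ along the solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose any smooth $\dot\phi>0$ and integrate $\dot P=D-\dot\phi^2$. Put $f=P-3cH$ and take $V$ from (\ref{bg}). Then (\ref{bg}) holds, and $c$, $f$, $V$ are smooth functions of $\phi$. This proves (a).

For (b), choose $\dot\phi^2=D-3c\dot H$, which is positive by assumption. Then $\dot P=3c\dot H$. The chain rule gives $\dot P=P_\phi\dot\phi+3c\dot H$, so $P_\phi=0$.
\end{proof}

Part (a) includes geodesically complete bounces such as $a=(1+t^2)^{1/4}$. With $\phi=t$, the couplings are then smooth on the whole real line. By Theorem 1, no other solution of the same theory, with or without the matter allowed there, has a superluminal mode.

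In part (b) the last entry of (\ref{rates}) vanishes. Differentiating the scalar equation gives $W_{\phi\phi}\dot\phi=-\partial_t(\ddot\phi+3H\dot\phi)$, as for ordinary quintessence. So $\nu$ is set by the rates at which the background evolves, and a small $c$ does not by itself make $\nu$ large.

As an application, take dust with $\Omega_m=0.32$ and
\[
\omega_{de}=-0.75-0.86(1-a).
\]
These are rounded values from a combined DESI, CMB and supernova fit \cite{DESI}. Then $1+\omega_{de}=0.86(a-a_c)$ with $a_c\approx0.709$. The ratio $\rho_{de}/\rho_{de,0}=a^{1.83}e^{2.58(1-a)}$ is largest at $a_c$, where it is below $1.13$. Also $a^3(a_c-a)\le27a_c^4/256<0.0268$. In the phantom epoch $a<a_c$ it follows that
\[
\frac{|D|}{\rho_m}<\frac{0.68}{0.32}\,(1.13)(0.86)(0.0268)<0.056,\qquad
\frac D{3\dot H}=\frac{2|D|}{3(\rho_m-|D|)}<0.04 .
\]
For $a\ge a_c$ we have $D\ge0$. Hence $\dot H<0$ throughout, and Theorem 4(b) applies with $c\le0.04$. By the equality case of (\ref{kap}),
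\[
1<G_{\rm eff}/G<1.02\qquad\text{at all times.}
\]

We may also take $c$ equal to an arbitrarily small constant $c_0$ for $a\ge0.9$. During the transition this costs a rate $|\dot c|/c$ proportional to $H\ln(0.04/c_0)$. Afterwards $P_\phi=0$ forces $f$ to be constant, so $f\theta$ is a total derivative. For present values of $\phi$, the theory is then aether theory with constant couplings plus minimally coupled quintessence, and Newton's constant does not vary. The post-Newtonian formulae of aether theory \cite{FJ} give $\beta=\gamma=1$ and, for (\ref{lum}),
\[
\alpha_1=-4c_1,\qquad\alpha_2=-2c_1+\frac{c_1(c_1+3c_2)}{c_2(2-c_1)}=0 .
\]
The solar system bound $|\alpha_1|\lesssim10^{-4}$ holds for $c_0\lesssim2\times10^{-5}$.

\section{Conclusions}

The equation of state of the scalar field alone cannot cross the phantom divide regularly, but that of the full dark energy can. For the couplings (\ref{lum}), the theory is a system of wave equations with a single light cone. Its causality and its freedom from ghosts and gradient instabilities therefore hold on every solution.

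With $f=0$, these theories realize exactly the histories for which $B$ is finite, and no healthy model realizes any others. The bounds $c_2\ge B/3H$ and (\ref{sharp}) are sharp. The second can be tested by comparing distances with the growth of structure. With $f\ne0$, every smooth flat history occurs. A violation of the NEC thus does not require superluminal propagation anywhere in the solution space of the theory.

Our results are classical, and the nonlinear existence theorem is local in time. We have not studied whether (\ref{lum}) survives quantum corrections. The application in Section 3.4 reproduces a published background history and is not a fit to data.

\begin{thebibliography}{99}
\bibitem{KS} S. Kanno and J. Soda, \emph{Lorentz violating inflation}, hep-th/0604192.
\bibitem{SN} S. D. Sadatian and K. Nozari, \emph{Crossing of the phantom divided barrier with Lorentz invariance violating fields}, arXiv preprint (March 2008).
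\bibitem{DESI} M. Abdul Karim et al. (DESI Collaboration), arXiv:2503.14738.
\bibitem{Vikman} A. Vikman, Phys. Rev. D {\bf 71} (2005) 023515.
\bibitem{DGNR} S. Dubovsky, T. Gr\'egoire, A. Nicolis and R. Rattazzi, hep-th/0512260; R. V. Buniy, S. D. H. Hsu and B. M. Murray, hep-th/0606091.
\bibitem{Gal} A. Nicolis, R. Rattazzi and E. Trincherini, arXiv:0912.4258; P. Creminelli, K. Hinterbichler, J. Khoury, A. Nicolis and E. Trincherini, arXiv:1209.3768; D. A. Easson, I. Sawicki and A. Vikman, arXiv:1304.3903.
\bibitem{Tsu} S. Tsujikawa, arXiv:2508.17231 and arXiv:2601.21274.
\bibitem{VCDM} A. De Felice, A. Doll and S. Mukohyama, arXiv:2004.12549; S. Arora, A. De Felice and S. Mukohyama, arXiv:2508.03784.
\bibitem{BEPS} B. Boisseau, G. Esposito-Far\`ese, D. Polarski and A. A. Starobinsky, gr-qc/0001066.
\bibitem{Rub} V. A. Rubakov, hep-th/0604153; M. Libanov, V. Rubakov, E. Papantonopoulos, M. Sami and S. Tsujikawa, arXiv:0704.1848.
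\bibitem{BS} D. Blas and S. Sibiryakov, arXiv:1104.3579.
\bibitem{SBP} O. Sarbach, E. Barausse and J. A. Preciado-L\'opez, arXiv:1902.05130.
\bibitem{DJ} W. Donnelly and T. Jacobson, arXiv:1007.2594.
\bibitem{JM} T. Jacobson and D. Mattingly, gr-qc/0402005; T. Jacobson, arXiv:0801.1547.
\bibitem{Eling} C. Eling, gr-qc/0507059.
\bibitem{Jac} T. Jacobson, \emph{Initial value constraints with tensor matter}, Class. Quantum Grav. {\bf 28} (2011) 245011.
\bibitem{PDE} T. Kato, Arch. Rational Mech. Anal. {\bf 58} (1975) 181; Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations} (Oxford University Press, 2009).
\bibitem{CL} S. M. Carroll and E. A. Lim, hep-th/0407149.
\bibitem{FJ} B. Z. Foster and T. Jacobson, gr-qc/0509083.
\end{thebibliography}
\end{document}
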